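\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\Hu}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Uniqueness along geodesics]{Uniqueness along geodesics in the upper half-space and the Agranovsky--Quinto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask on which families of vertical geodesics a weighted harmonic function in the upper half-space can vanish if its boundary values have compact support. This is the injectivity problem for the spherical mean transform. Agranovsky and Quinto conjectured in 1996 that, apart from a set of codimension two, the feet of the geodesics lie on a harmonic cone, and they proved this in the plane.

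We prove the conjecture in every dimension for all centrally symmetric sets of feet, and for all boundary data whose support has a centrally symmetric convex hull. For arbitrary data we show that the hypersurface formed by the feet is contractible, that it passes through the circumcenter of the support, and that it is a cone as soon as its asymptotic hyperplanes have a common point. Whether they always have one remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hu=\R^n\times(0,\infty)$ be the upper half-space and consider the weighted Laplace equation
$$
\operatorname{div}\big(t^{-\alpha}\nabla u(x,t)\big)=0,\quad (x,t)\in\Hu,
$$
where $\alpha>-1$. Its solutions are called $\alpha$-harmonic functions, or generalized axially symmetric potentials. A compactly supported distribution $f\in\Ee'(\R^n)$ is the boundary value of the $\alpha$-harmonic function
\begin{equation}\label{poisson}
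u(x,t)=C_{n,\alpha}\,t^{\alpha+1}
\big\langle f,(|x-\cdot|^2+t^2)^{-(n+\alpha+1)/2}\big\rangle,
\end{equation}
its Poisson integral (see Wittsten \cite{W}).

Olofsson and Wittsten \cite{OW} studied uniqueness in the half-plane for functions of temperate growth that vanish on the whole real line. For harmonic functions they found that decay of $u(x,t)/t$ along two vertical geodesics forces $u=0$, while one geodesic is not enough. Here we consider the corresponding question in any dimension, with boundary values that are arbitrary on a compact set. We say that $E\subset\R^n$ is a \emph{uniqueness set} if $u=0$ is the only function of the form \eqref{poisson} such that
\begin{equation}\label{vanishing}
\lim_{t\to+\infty}t^Nu(x,t)=0\quad\text{for all }N\ge0
\end{equation}
at every $x\in E$.

Condition \eqref{vanishing} does not depend on $\alpha$. It says that $x$ belongs to
$$
S(f)=\{x\in\R^n:\ \langle f,\Theta(|x-\cdot|^2)\rangle=0\text{ for all }\Theta\in C^\infty(\R)\}
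$$
(see Lemma \ref{equivalences}). Thus $S(f)$ consists of the points about which all spherical means of $f$ vanish. It is also the set of points that stay at rest for all time under the wave equation with initial displacement $0$ and initial velocity $f$. For $n=1$, two points again form a uniqueness set, because a distribution that is odd about two points is periodic. From now on we assume that $n\ge2$.

A \emph{harmonic cone} with vertex $a$ is a set $\{x:H(x-a)=0\}$, where $H\neq0$ is a real homogeneous harmonic polynomial. It is not a uniqueness set, as the example $f=H(\partial)\delta_a$ shows. We call a set \emph{thin} if it lies in a real algebraic set of dimension at most $n-2$. Agranovsky and Quinto \cite{AQ96} conjectured that there are no further obstructions: if $f\neq0$, then $S(f)$ is contained in the union of a harmonic cone and a thin set. Our first result confirms this in three situations.

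\begin{theorem}\label{main}
Let $f\in\Ee'(\R^n)$, $f\neq0$, let $K$ be the convex hull of $\supp f$, and let $E\subset S(f)$. Assume one of the following.
\begin{enumerate}
\item The set $E$ is symmetric about a point $a$.
\item The set $K$ is symmetric about a point $a$.
\item The set $K$ has at most countably many extreme points, and $a$ is its circumcenter.
\end{enumerate}
Then $E$ is contained in the union of a harmonic cone with vertex $a$ and a thin set.
\end{theorem}

The circumcenter is the center of the smallest closed ball containing $K$. Notice that (1) puts no restriction on $f$. In (2), neither $f$ nor its support needs to be symmetric. Part (1) gives a complete answer for symmetric hypersurfaces, which are not required to be closed or connected.

\begin{theorem}\label{hypersurfaces}
Let $\Sigma\subset\R^n$ be a $C^1$ hypersurface with $\Sigma=-\Sigma$. Then $\Sigma$ is a uniqueness set if and only if it is not contained in a harmonic cone with vertex $0$.
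\end{theorem}

We next describe what we prove for arbitrary data. Write $Z(P)$ for the real zero set of a real polynomial $P$. Up to a thin set, $S(f)$ equals $Z(P_f)$ for a certain real polynomial $P_f$ (see Section \ref{secdivision}). The non-constant real divisors of $P_f$ will be called \emph{nodal polynomials} of $f$. Let $P=P_d+P_{d-1}+\dots+P_0$ be the homogeneous expansion of such a polynomial, with $P_d\ne0$. Its \emph{asymptotic hyperplanes} are the tangent hyperplanes at infinity,
\begin{equation}\label{asymptotic}
A_\omega=\{x\in\R^n:\ x\cdot\nabla P_d(\omega)+P_{d-1}(\omega)=0\},
\end{equation}
where $\omega\in\R^n$, $P_d(\omega)=0$ and $\nabla P_d(\omega)\neq0$.

\begin{theorem}\label{general}
Let $f\in\Ee'(\R^n)$, $f\neq0$, and let $P$ be a nodal polynomial of $f$.
\begin{enumerate}
\item The set $Z(P)$ contains the circumcenter of $\supp f$ and is contractible.
\item The polynomial $P(a+\cdot)$ is homogeneous if and only if all asymptotic hyperplanes of $P$ pass through $a$.
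\end{enumerate}
\end{theorem}

Part (1) is a topological form of the conjecture. Part (2) reduces the conjecture itself to a linear relation between the two leading terms of $P_f$. We do not know how to verify this relation for every $f$, so the conjecture in full generality is not settled here.

The problem goes back to a question of Lin and Pinkus \cite{LP} on approximation by radial functions, and it is the basic uniqueness problem of thermoacoustic tomography (see \cite{KK}). Agranovsky and Quinto proved their conjecture for $n=2$ in \cite{AQ96} and for distributions of finite support in \cite{AQ01}. Theorem \ref{main}(3) extends the latter result. Boundaries of bounded domains are uniqueness sets (see \cite{ABK}), and the cones that are uniqueness sets were determined in \cite{AVZ}. Geometric restrictions on $S(f)$, which for suitable convex supports force it to be ruled, were found by Ambartsoumian and Kuchment \cite{AK} and in \cite{AQ06}. Ruled surfaces in $\R^3$ were studied by Agranovsky \cite{A}. For the arithmetic of harmonic cones we refer to Mangoubi and Weller Weiser \cite{MW}.

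Our proofs start by lifting $f$ to a paraboloid in $\R^{n+1}$, where a nodal polynomial becomes a differential operator with constant coefficients (see Proposition \ref{division}). It follows that the component of $f$ at frequency $\lambda$ factors as $P\psi_\lambda$. The product has its spectrum on a sphere, whereas $\psi_\lambda$ has its spectrum in the enclosed ball and decays $d$ powers faster. In Section \ref{secorthogonality} we turn this into an orthogonality relation, and differentiation in $\lambda$ shows that $P$ is homogeneous whenever $P_{d-1}=0$. In Section \ref{secfarthest} we use the same lifting to prove that
$$
P(x)\,(x-y)\cdot\nabla P(x)\ge d\,P(x)^2
$$
whenever $y$ is a point of $\supp f$ farthest from $x$. This inequality gives contractibility, and in Section \ref{sechull} it locates the asymptotic hyperplanes in terms of $K$. The three theorems are deduced in Section \ref{secgeodesics}.

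\section{Nodal polynomials and a division formula}\label{secdivision}

In this section we describe $S(f)$ algebraically and divide $f$ by a nodal polynomial. Throughout the paper $f\in\Ee'(\R^n)$ is non-zero. Following \cite{LP,AQ96}, we introduce the polynomials
$$
Q_k(x)=\langle f,|x-\cdot|^{2k}\rangle,\quad k=0,1,2,\dots.
$$

\begin{lemma}\label{equivalences}
Let $u$ be as in \eqref{poisson} and let $x\in\R^n$. The following are equivalent: {\rm(a)} $x\in S(f)$; {\rm(b)} $u(x,t)=0$ for all $t>0$; {\rm(c)} condition \eqref{vanishing} holds; {\rm(d)} $Q_k(x)=0$ for all $k$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). For large $t$ the binomial series gives
$$
u(x,t)=C_{n,\alpha}\sum_{k=0}^\infty\binom{-(n+\alpha+1)/2}{k}Q_k(x)\,t^{-n-2k}.
$$
None of the binomial coefficients is zero, so (c) implies (d). Finally (d) implies (a), since polynomials are dense in $C^\infty(\R)$.
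\end{proof}

The convolution of $f$ with a Gaussian is non-zero. Hence $S(f)\neq\R^n$, and some $Q_k$ is non-zero. We define $P_f$ as a greatest common divisor in $\R[x]$ of the real and imaginary parts of all the $Q_k$.

We use two standard facts of real algebraic geometry (see \cite{BCR}). Real polynomials without a common factor have a thin set of common real zeros. A thin set has $(n-1)$-dimensional measure zero and does not separate $\R^n$. The first fact shows that
\begin{equation}\label{decomposition}
S(f)=Z(P_f)\cup(\text{a thin set}).
\end{equation}
We write $Z^*(P)=\{x\in Z(P):\nabla P(x)\neq0\}$. If $P$ is square-free, then $Z(P)\setminus Z^*(P)$ is thin. If $P$ also changes sign, then $Z^*(P)$ is a non-empty smooth hypersurface.

The argument for (2) in the next lemma is due to Brelot and Choquet \cite{BC}.

\begin{lemma}\label{leading}
Let $P$ be a nodal polynomial of degree $d$.
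\begin{enumerate}
\item The form $P_d$ divides a non-zero real homogeneous harmonic polynomial.
\item Every non-constant real divisor of $P_d$ changes sign. In particular, $P_d$ and $P$ are square-free and change sign.
\item A real polynomial of degree less than $d$ that vanishes on $Z^*(P_d)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta Q_k=2k(2k+n-2)Q_{k-1}$, the first non-zero $Q_k$ is harmonic. Thus $P$ divides a non-zero real harmonic polynomial. The leading form $H$ of that polynomial is harmonic and divisible by $P_d$, which proves (1).

If $H=AB$ with $A$ non-constant, then $H$ is orthogonal to $B$ on the unit sphere, because $\deg B<\deg H$. So $AB^2$ has mean zero there, and $A$ changes sign. This proves (2).

Let $R$ vanish on $Z^*(P_d)$, and let $A$ be an irreducible factor of $P_d$. By (2), the set $Z(A)$ is not thin, and $R$ vanishes on it outside a thin set. Hence $A$ divides $R$. Since $P_d$ is square-free, it divides $R$, which proves (3).
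\end{proof}

We shall use the following theorem of Malgrange \cite[Theorem 7.3.2]{H}. Let $g$ be a compactly supported distribution and let $p\neq0$ be a polynomial such that $\hat g/p$ is entire. Then $\hat g/p$ is the Fourier--Laplace transform of a compactly supported distribution, whose support has the same convex hull as that of $g$.

We denote points of $\R^{n+1}$ by $Y=(y,\tau)$, and put
$$
\mathcal K=\conv\{(y,|y|^2):\ y\in\supp f\},\qquad \tilde P(z,s)=s^dP(z/s).
$$

\begin{prop}\label{division}
Let $P$ be a nodal polynomial of degree $d$. There is a distribution $\gamma$ supported in $\mathcal K$ such that
\begin{equation}\label{lift}
\langle f,U(y,|y|^2)\rangle=\langle\gamma,\tilde P(-\tfrac12\partial_y,\partial_\tau)U\rangle,
\quad U\in C^\infty(\R^{n+1}).
\end{equation}
In particular, for $\Theta\in C^\infty(\R)$ and $x\in\R^n$,
\begin{equation}\label{radial}
\langle f,\Theta(|x-\cdot|^2)\rangle
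=P(x)\,\langle\gamma,\Theta^{(d)}(|x|^2-2x\cdot y+\tau)\rangle.
\end{equation}
\end{prop}

\begin{proof}
Consider the entire function
$$
F(z,s)=\langle f,e^{-2z\cdot y+s|y|^2}\rangle
=\sum_{k=0}^\infty\frac1{k!}\langle f,(s|y|^2-2z\cdot y)^k\rangle.
$$
Up to a linear change of variables, it is the Fourier--Laplace transform of the push-forward of $f$ under $y\mapsto(y,|y|^2)$. The $k$-th term is a homogeneous polynomial in $(z,s)$. Its value at $(x,1)$ is $\langle f,(|x-\cdot|^2-|x|^2)^k\rangle/k!$, which is divisible by $P(x)$. Hence every term is divisible by $\tilde P$, and $F$ vanishes at all complex zeros of $\tilde P$.

Since $\tilde P$ is square-free, $F/\tilde P$ is entire. Malgrange's theorem now gives $\gamma$ and \eqref{lift}. The choice $U=\Theta(|x|^2-2x\cdot y+\tau)$ gives \eqref{radial}.
\end{proof}

\section{An orthogonality relation}\label{secorthogonality}

The purpose of this section is to show that a nodal polynomial $P$ of degree $d$ is homogeneous if $P_{d-1}=0$. For $q\ge0$ we use the entire function
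$$
B_q(\rho)=\sum_{k=0}^\infty\frac{(-\rho/4)^k}{k!\,\Gamma(k+q+1)}=(2/\sqrt\rho)^qJ_q(\sqrt\rho).
$$
It satisfies $B_q'=-B_{q+1}/4$, and the usual bound for Bessel functions reads
\begin{equation}\label{bessel}
|B_q(\rho)|\le C_q(1+\rho)^{-q/2-1/4},\quad\rho\ge0.
\end{equation}
Fix $q=n/2-1$. Then $B_q(\lambda^2|x|^2)$ is a constant multiple of the Fourier transform of surface measure on the sphere $|\xi|=\lambda$. For $\lambda>0$ we put
$$
\phi_\lambda(x)=\langle f,B_q(\lambda^2|x-\cdot|^2)\rangle.
$$
The spectrum of $\phi_\lambda$, that is, the support of its Fourier transform, lies on this sphere. Moreover, $\phi_\lambda\neq0$ unless $\hat f$ vanishes on the sphere.

\begin{lemma}\label{quotient}
We have $\phi_\lambda=P\psi_\lambda$, where $\psi_\lambda(x)$ is entire in $x$ and continuous in $(\lambda,x)$. The spectrum of $\psi_\lambda$ lies in the ball $|\xi|\le\lambda$, and
\begin{equation}\label{decay}
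|\psi_\lambda(x)|\le C(1+|x|)^{-d-(n-1)/2},\quad x\in\R^n,
\end{equation}
locally uniformly in $\lambda>0$.
\end{lemma}

\begin{proof}
Formula \eqref{radial} gives the factorization with
$$
\psi_\lambda(x)=(-\lambda^2/4)^d\langle\gamma,B_{q+d}(\lambda^2\rho)\rangle,
\qquad\rho=|x|^2-2x\cdot y+\tau.
$$
This function is entire in $(\lambda,x)$. The statement about its spectrum follows from Malgrange's theorem, applied to the compactly supported distribution $\hat\phi_\lambda$.

For large $|x|$ we have $\rho\ge|x|^2/2$ on a fixed neighborhood of $\mathcal K$. The function $\rho$ is affine in $Y$, with gradient $(-2x,1)$. By \eqref{bessel}, a derivative of order $j$ of $B_{q+d}(\lambda^2\rho)$ with respect to $Y$ is therefore bounded by
$$
C|x|^j\,|B_{q+d+j}(\lambda^2\rho)|\le C'|x|^{-q-d-1/2}.
$$
Since $\gamma$ has finite order, \eqref{decay} follows.
\end{proof}

\begin{lemma}\label{disjoint}
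Let $\phi$ and $\chi$ be continuous functions on $\R^n$ such that
$$
|\phi(x)|\le C(1+|x|)^{-(n-1)/2},\qquad|\chi(x)|\le C(1+|x|)^{-(n+3)/2}.
$$
Assume that the spectrum of $\phi$ lies on the unit sphere and that of $\chi$ in the closed unit ball. Then $\int\phi\bar\chi\,dx=0$.
\end{lemma}

\begin{proof}
Choose $w$ with $w(0)=1$ and $\hat w\in C_0^\infty(\R^n)$, and let $1/2<r<1$. For small $\varepsilon>0$, the Fourier transform of $\chi(rx)w(\varepsilon x)$ is a test function supported in the open unit ball. Hence
$$
\int\phi(x)\,\overline{\chi(rx)w(\varepsilon x)}\,dx=0.
$$
The integrand is bounded by $C'(1+|x|)^{-n-1}$. Let $\varepsilon\to0$ and then $r\to1$.
\end{proof}

We now rescale all frequencies to $1$. Put
$$
P^\lambda(x)=\lambda^dP(x/\lambda)=\sum_{k=0}^d\lambda^kP_{d-k}(x),
\qquad\chi_\lambda(x)=\psi_\lambda(x/\lambda).
$$

\begin{prop}\label{orthogonality}
Let $\lambda>0$ and let $R$ be a real polynomial of degree at most $d-2$. Then
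$$
\int_{\R^n}\frac{\partial P^\lambda}{\partial\lambda}\,R\,|\chi_\lambda|^2\,dx=0.
$$
\end{prop}

\begin{proof}
Let $\mu>0$. By Lemma \ref{quotient}, the functions $P^\lambda\chi_\lambda=\lambda^d\phi_\lambda(\cdot/\lambda)$ and $R\chi_\mu$ satisfy the assumptions of Lemma \ref{disjoint}. Hence
$$
\int P^\lambda R\,\chi_\lambda\bar\chi_\mu\,dx=0.
$$
Interchanging $\lambda$ and $\mu$ and taking complex conjugates, we obtain the same identity with $P^\mu$ in place of $P^\lambda$. Thus
$$
\int\frac{P^\lambda-P^\mu}{\lambda-\mu}\,R\,\chi_\lambda\bar\chi_\mu\,dx=0
$$
for $\mu\ne\lambda$. By \eqref{decay} and dominated convergence we may let $\mu\to\lambda$.
\end{proof}

\begin{theorem}\label{homogeneous}
Let $P$ be a nodal polynomial of degree $d$ with $P_{d-1}=0$. Then $P=P_d$.
\end{theorem}

\begin{proof}
Choose $\lambda$ with $\phi_\lambda\neq0$. Then $\chi_\lambda\neq0$ almost everywhere, by analyticity. Since $P_{d-1}=0$, the polynomial
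$$
R=\frac{\partial P^\lambda}{\partial\lambda}=\sum_{k=2}^dk\lambda^{k-1}P_{d-k}
$$
has degree at most $d-2$. Proposition \ref{orthogonality} gives $\int R^2|\chi_\lambda|^2\,dx=0$. Hence $R=0$, and so $P_{d-k}=0$ for all $k\ge2$.
\end{proof}

\begin{cor}\label{concurrent}
Let $P$ be a nodal polynomial and let $a\in\R^n$. Then $P(a+\cdot)$ is homogeneous if and only if $a\in A_\omega$ for all $\omega\in Z^*(P_d)$.
\end{cor}

\begin{proof}
The polynomial $P(a+\cdot)$ is nodal for a translate of $f$, and its part of degree $d-1$ is $a\cdot\nabla P_d+P_{d-1}$. By \eqref{asymptotic} and Lemma \ref{leading}(3), this part vanishes if and only if $a$ lies on every $A_\omega$. Now apply Theorem \ref{homogeneous}.
\end{proof}

\section{Farthest points of the support}\label{secfarthest}

We now relate nodal polynomials to the geometry of $\supp f$. For $x\in\R^n$, let $\mathcal F(x)$ be the set of points of $\supp f$ at maximal distance from $x$.

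The next lemma is of Holmgren type. Its proof inverts an operator with a large parameter $\kappa$ on polynomials of degree proportional to $\kappa$. This is an elementary version of the truncation used in analytic microlocal analysis (see Sj\"ostrand \cite{S}).

\begin{lemma}\label{stability}
Let $P$ be a nodal polynomial. Assume that $P(x)\neq0$ and $\mathcal F(x)=\{y_0\}$. Then the polynomial
$$
p(\sigma)=\tilde P(x-\sigma y_0,1-\sigma)
$$
has no zeros with $\re\sigma>0$.
\end{lemma}

\begin{proof}
A simultaneous translation of $f$, $P$ and $x$ does not change $p$, so we may assume that $y_0=0$. Put
$$
\ell(Y)=\tau-2x\cdot y,\qquad\eta(Y)=\tau-|y|^2.
$$
Since $\ell(y,|y|^2)=|x-y|^2-|x|^2$, we have $\ell<0$ on $\mathcal K\setminus\{0\}$. Also $\eta\ge0$ on $\mathcal K$, and $\eta=0$ on the paraboloid. For $\kappa>0$ and a polynomial $U$ in $Y$, let
$$
\Lambda_\kappa(U)=\langle f,(e^{\kappa\ell}U)(y,|y|^2)\rangle.
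$$
Applying \eqref{lift} to $e^{\kappa(\ell-\sigma\eta)}U$, we find that
\begin{equation}\label{conjugated}
\Lambda_\kappa(U)=\kappa^d\langle\gamma,e^{\kappa(\ell-\sigma\eta)}L_\sigma U\rangle
\end{equation}
for every $\sigma\in\C$, where
$$
L_\sigma=\tilde P\Big(x-\sigma y-\frac1{2\kappa}\partial_y,\ 1-\sigma+\frac1\kappa\partial_\tau\Big).
$$

Suppose that $p$ has a zero in the open right half-plane. Since $p(0)\neq0$, there is a circle $\mathcal C$ in that half-plane which avoids the zeros of $p$ and encloses $m\ge1$ of them, counted with multiplicity. We shall deduce that $\Lambda_\kappa(U)$ decays exponentially in $\kappa$.

\emph{Step 1: an approximate inverse.}
Let $M$ be the order of $\gamma$, let $0<r\le1$ and $0<\varepsilon\le r^2$, and put $N=\lceil\varepsilon\kappa\rceil+M$. We always take $\kappa$ so large that $N+d\le2\varepsilon\kappa$. Let $\mathcal P_N$ be the space of polynomials in $Y$ of degree at most $N$. We use the norm
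$$
\Big\|\sum u_\beta Y^\beta\Big\|=\sum|u_\beta|r^{|\beta|}.
$$
Multiplication by a coordinate has norm $r$. On $\mathcal P_{N+d}$, each operator $\kappa^{-1}\partial_j$ has norm at most $(N+d)/(\kappa r)\le2r$. Expanding $L_\sigma$, we obtain
$$
\|L_\sigma U-p(\sigma)U\|\le Cr\|U\|,\quad U\in\mathcal P_N,\ \sigma\in\mathcal C,
$$
with $C$ independent of $r$, $\varepsilon$ and $\kappa$.

Let $G_\sigma:\mathcal P_N\to\mathcal P_N$ be $L_\sigma$ followed by deletion of all terms of degree greater than $N$. It satisfies the same estimate. For small $r$, the operator $G_\sigma$ is therefore invertible, with $\|G_\sigma^{-1}-p(\sigma)^{-1}\|\le C'r$ on $\mathcal C$. By the argument principle we can fix $r$ so small that
$$
T=\frac1{2\pi i}\int_{\mathcal C}p'(\sigma)\,G_\sigma^{-1}\,d\sigma
$$
satisfies $\|T-m\|\le1/2$. Then $T$ is invertible and $\|T^{-1}\|\le2$.

Fix a polynomial $U$. For large $\kappa$ it belongs to $\mathcal P_N$, and we put $W=T^{-1}U$ and $U_\sigma=G_\sigma^{-1}W$. Then
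$$
U=\frac1{2\pi i}\int_{\mathcal C}p'(\sigma)U_\sigma\,d\sigma,
\qquad L_\sigma U_\sigma=W+E_\sigma.
$$
Here $E_\sigma$ contains only monomials $Y^\beta$ with $N<|\beta|\le N+d$, and $\|E_\sigma\|\le C\|U\|$. We apply \eqref{conjugated} to $U_\sigma$, multiply by $p'(\sigma)$ and integrate. The term with $W$ is entire in $\sigma$ and contributes nothing. Hence
\begin{equation}\label{remainder}
\Lambda_\kappa(U)=\frac{\kappa^d}{2\pi i}\int_{\mathcal C}p'(\sigma)
\langle\gamma,e^{\kappa(\ell-\sigma\eta)}E_\sigma\rangle\,d\sigma.
\end{equation}

\emph{Step 2: the remainder.}
On the part of $\mathcal K$ where $|Y|\ge r$, the function $\ell$ is bounded above by a negative constant. We can thus fix $\varepsilon\le r^2$ such that $e^{\ell}(|Y|/r)^\varepsilon<1$ on all of $\mathcal K$. Since $\eta\ge0$ on $\mathcal K$, there are $\delta>0$ and a compact neighborhood $\mathcal K'$ of $\mathcal K$ such that
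$$
e^{\ell-\eta\re\sigma}(|Y|/r)^\varepsilon\le e^{-2\delta},
\quad Y\in\mathcal K',\ \sigma\in\mathcal C.
$$
If $N<|\beta|\le N+d$, then $0\le|\beta|-M-\varepsilon\kappa\le d+1$. On $\mathcal K'$, the derivatives of order at most $M$ of $e^{\kappa(\ell-\sigma\eta)}Y^\beta$ are therefore bounded by
$$
C\kappa^Me^{\kappa(\ell-\eta\re\sigma)}|Y|^{|\beta|-M}
\le C'\kappa^Mr^{|\beta|}e^{-2\delta\kappa}.
$$
Now \eqref{remainder} gives $\Lambda_\kappa(U)=O(e^{-\delta\kappa})$ as $\kappa\to+\infty$, where $\delta$ does not depend on $U$.

\emph{Step 3: the contradiction.}
Let $U$ be a polynomial in $y$ alone, and let $g\in\Ee'(\R)$ be the push-forward of $Uf$ under $y\mapsto|y|^2-2x\cdot y$. The function $\Lambda_\kappa(U)=\langle g,e^{\kappa\,\cdot}\rangle$ is entire in $\kappa$, of exponential type, and of polynomial growth on the imaginary axis. By Step 2 and the Phragm\'en--Lindel\"of principle in two quadrants, $e^{\delta\kappa}\Lambda_\kappa(U)$ has polynomial growth in the right half-plane. The Paley--Wiener--Schwartz theorem then gives $\supp g\subset(-\infty,-\delta]$.

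Choose $\Theta\in C_0^\infty((-\delta,\delta))$ equal to $1$ near $0$. We have shown that the compactly supported distribution $\Theta(|y|^2-2x\cdot y)f$ annihilates every polynomial $U$. It is therefore zero, which contradicts $0\in\supp f$.
\end{proof}

\begin{theorem}\label{inequality}
Let $P$ be a nodal polynomial of degree $d$. Then
\begin{equation}\label{far}
P(x)\,(x-y)\cdot\nabla P(x)\ge d\,P(x)^2
\end{equation}
for all $x\in\R^n$ and $y\in\conv\mathcal F(x)$.
\end{theorem}

\begin{proof}
The inequality is affine in $y$, so we may assume that $y\in\mathcal F(x)$. We may also assume that $P(x)\neq0$. For $\varepsilon>0$ we have $\mathcal F(x+\varepsilon(x-y))=\{y\}$. By continuity it thus suffices to treat the case $\mathcal F(x)=\{y\}$.

Let $\sigma_j$ be the zeros of the real polynomial $p$ in Lemma \ref{stability}. Then
$$
p'(0)/p(0)=-\sum_j\re(1/\sigma_j)\ge0.
$$
Here $p(0)=P(x)$, and Euler's identity for $\tilde P$ gives $p'(0)=(x-y)\cdot\nabla P(x)-dP(x)$.
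\end{proof}

We next apply \eqref{far} to the gradient flow of the function
$$
\Phi(x)=\tfrac12\max\{|x-y|^2:\ y\in\supp f\}.
$$
The function $\Phi(x)-|x|^2/2$ is convex, the subdifferential of $\Phi$ is $\partial\Phi(x)=x-\conv\mathcal F(x)$, and $\Phi$ attains its minimum at the circumcenter $c$ of $\supp f$.

\begin{cor}\label{contractible}
Let $P$ be a nodal polynomial. Then $P(c)=0$ and $Z(P)$ is contractible.
\end{cor}

\begin{proof}
For each $x\in\R^n$ there is a unique Lipschitz curve $X(\theta,x)$, $\theta\ge0$, with $X(0,x)=x$ and $\partial_\theta X\in-\partial\Phi(X)$ almost everywhere (see Brezis \cite[Th\'eor\`eme 3.1]{B}). We have $X(\theta,c)=c$, and convexity of $\Phi(x)-|x|^2/2$ gives
$$
|X(\theta,x)-X(\theta,x')|\le e^{-\theta}|x-x'|.
$$
Hence $X$ extends continuously to $[0,\infty]\times\R^n$, with $X(\infty,x)=c$.

By \eqref{far} we have $\partial_\theta P(X)^2\le-2dP(X)^2$ almost everywhere. Thus
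$$
|P(X(\theta,x))|\le e^{-d\theta}|P(x)|.
$$
It follows that $P(c)=0$ and that $X$ contracts $Z(P)$ to $c$ within $Z(P)$.
\end{proof}

\section{The convex hull of the support}\label{sechull}

In this section we read off the asymptotic hyperplanes of a nodal polynomial $P$ from the set $K=\conv\supp f$. On a hypersurface, ``almost every'' refers to surface measure. Mirror points as in the next lemma are a familiar device in this subject; compare \cite{AQ96,AK}.

\begin{lemma}\label{mirror}
For almost every $x\in Z^*(P)$ we have $\mathcal F(x)=\{y^+,y^-\}$, where the points $y^\pm$, which may coincide, are mirror images of each other in the tangent hyperplane of $Z(P)$ at $x$.
\end{lemma}

\begin{proof}
By Rademacher's theorem we may assume that the restriction of $\Phi$ to $Z^*(P)$ is differentiable at $x$. If $y\in\mathcal F(x)$, then $\Phi-|\cdot-y|^2/2$ has a minimum at $x$. This determines the tangential component of $x-y$, and the length of $x-y$ is determined as well. Hence $\mathcal F(x)$ is contained in a pair of mirror images.

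Let $\nu=\nabla P(x)$. Apply \eqref{far} at the points $x\pm\varepsilon\nu$, where $\pm P>0$, and let $\varepsilon\to0$ along a subsequence. We obtain points $y^\pm\in\mathcal F(x)$ with $\pm(x-y^\pm)\cdot\nu\ge0$. So both members of the pair occur.
\end{proof}

Let $h(\omega)=\max_{y\in K}y\cdot\omega$ be the support function of $K$, and let
$$
K_\omega=\{y\in K:\ y\cdot\omega=h(\omega)\}
$$
be the face with exterior normal $\omega$.

\begin{prop}\label{bisect}
For almost every $\omega\in Z^*(P_d)$, the face $K_\omega$ is a segment, possibly reduced to a point, whose midpoint lies on $A_\omega$.
\end{prop}

\begin{proof}
We may assume that $\omega\neq0$ and that the restriction of $h$ to $Z^*(P_d)$ is differentiable at $\omega$. Put
$$
\nu=\frac{\nabla P_d(\omega)}{|\nabla P_d(\omega)|},\qquad
b=-\frac{P_{d-1}(\omega)}{|\nabla P_d(\omega)|},
$$
so that $A_\omega=\{x:x\cdot\nu=b\}$. For $y\in K_\omega$, the function $\xi\mapsto h(\xi)-y\cdot\xi$ has a minimum at $\omega$. Hence $K_\omega$ is a segment on a line $w+\R\nu$, where $w\perp\nu$.

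As $r\to+\infty$, we have
$$
(-r)^{1-d}P(-r\omega+v)\to v\cdot\nabla P_d(\omega)+P_{d-1}(\omega)
$$
locally uniformly in $v$, together with all derivatives. So there are points $x_r=-r\omega+v_r$ in $Z^*(P)$ with $v_r\to b\nu$, and we can choose them so that Lemma \ref{mirror} applies at $x_r$. We have $(-r)^{1-d}\nabla P(x_r)\to\nabla P_d(\omega)$. On $Z(P)$, Euler's identity gives $x\cdot\nabla P=-\sum_kkP_{d-k}$, and therefore
$$
(-r)^{1-d}\,x_r\cdot\nabla P(x_r)\to-P_{d-1}(\omega).
$$
Thus the tangent hyperplanes at $x_r$ converge to $A_\omega$. Along a subsequence, the points $y_r^\pm$ of $\mathcal F(x_r)$ converge to points $y^\pm\in K$ that are mirror images in $A_\omega$.

For $e\in K_\omega$ we have $|x_r-y_r^\pm|\ge|x_r-e|$, that is,
$$
|v_r-y_r^\pm|^2-|v_r-e|^2\ge2r\big(h(\omega)-y_r^\pm\cdot\omega\big)\ge0.
$$
The left side is bounded, so $y^\pm\in K_\omega$. In the limit we also get $|b\nu-y^\pm|\ge|b\nu-e|$. Hence $y^\pm=w+(b\pm b')\nu$ for some real $b'$, and every $e\in K_\omega$ satisfies $|e\cdot\nu-b|\le|b'|$. This shows that $K_\omega=[y^-,y^+]$.
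\end{proof}

\begin{theorem}\label{symmetrichull}
If $K=-K$, then every nodal polynomial is homogeneous.
\end{theorem}

\begin{proof}
We have $K_{-\omega}=-K_\omega$ and $A_{-\omega}=A_\omega$. By Proposition \ref{bisect}, for almost every $\omega$ the hyperplane $A_\omega$ contains both the midpoint of $K_\omega$ and its negative. Hence it contains $0$. By continuity, $0\in A_\omega$ for all $\omega\in Z^*(P_d)$, and Corollary \ref{concurrent} applies.
\end{proof}

\begin{theorem}\label{countable}
If $K$ has at most countably many extreme points, then $P(c+\cdot)$ is homogeneous for every nodal polynomial $P$.
\end{theorem}

\begin{proof}
We may assume that $P$ is irreducible. If $d=1$, the result follows from Corollary \ref{contractible}. Let $d\ge2$. A non-zero polynomial of degree less than $d$ then vanishes only on a null subset of $Z^*(P)$.

All farthest points are extreme points of $K$. Discarding countably many hyperplanes, we see from Lemma \ref{mirror} that for almost every $x\in Z^*(P)$ the set $\mathcal F(x)$ is a single point $y$, and $(x-y)\cdot\nabla P(x)=0$. Let $V$ be the set of all $y\in\R^n$ for which the polynomial
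$$
x\mapsto(x-y)\cdot\nabla P(x)-dP(x)
$$
is zero. This polynomial has degree less than $d$, and it is zero exactly when $P(y+\cdot)$ is homogeneous. Each extreme point outside $V$ is thus the farthest point only for a null set of $x$. So $\mathcal F(x)$ meets $V$ for almost every $x\in Z^*(P)$, and by compactness for every such $x$.

After a translation we have $0\in V$. Then $P$ is homogeneous, $V$ is a linear subspace, and $P$ is invariant under translation by $V$. Let $\omega\in Z^*(P)\cap V^\perp$. For real $r\neq0$, the point $r\omega$ has a farthest point in $V$, so
$$
\max_{y\in K}|r\omega-y|^2=r^2|\omega|^2+O(1),\quad r\to\pm\infty.
$$
Hence $\omega\perp K$. These vectors $\omega$ span $V^\perp$, since $Z^*(P)$ does not lie in a hyperplane. We conclude that $c\in K\subset V$.
\end{proof}

\section{Weighted harmonic functions vanishing along geodesics}\label{secgeodesics}

It remains to collect the results. Theorem \ref{general} is the combination of Corollaries \ref{contractible} and \ref{concurrent}.

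\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $a=0$. By \eqref{decomposition} and Lemma \ref{leading}(1), it suffices to show that $P_f$ is homogeneous. This is trivial if $P_f$ is constant. In cases (2) and (3) it follows from Theorems \ref{symmetrichull} and \ref{countable}.

In case (1), the set $E$ is also contained in $S(\check f)$, where $\check f(y)=f(-y)$. Replacing $f$ by a non-zero one of the distributions $f\pm\check f$, we may assume that $f$ is even or odd. Then all the $Q_k$ are even or all are odd, so $P_f(-x)$ is also a greatest common divisor of their real and imaginary parts. Hence $P_f(-x)=(-1)^dP_f(x)$, where $d=\deg P_f$. In particular $P_f$ has no terms of degree $d-1$, and Theorem \ref{homogeneous} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypersurfaces}]
Suppose that $\Sigma$ is not a uniqueness set. By Lemma \ref{equivalences} and Theorem \ref{main}(1), it lies in the union of a harmonic cone with vertex $0$ and a thin set. The cone is closed, and the complement of the thin set is dense in $\Sigma$. So $\Sigma$ lies in the cone.

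Conversely, let $H\neq0$ be a homogeneous harmonic polynomial of degree $m$ that vanishes on $\Sigma$. Hobson's formula $H(\partial)\Theta(|x|^2)=2^mH(x)\Theta^{(m)}(|x|^2)$ shows that the Poisson integral of $H(\partial)\delta_0$ is a non-zero multiple of
$$
H(x)\,t^{\alpha+1}(|x|^2+t^2)^{-m-(n+\alpha+1)/2}.
$$
This function vanishes on every geodesic over $\Sigma$.
\end{proof}

For algebraic hypersurfaces, an arbitrarily small piece is enough.

\begin{cor}
Let $P$ be an irreducible real polynomial of degree $d$, and let $E\subset Z(P)$ be a set that is not thin. Assume one of the following.
\begin{enumerate}
\item The set $Z(P)$ is not contractible.
\item The polynomial $P$ is not homogeneous, and $P_{d-1}=0$.
\end{enumerate}
Then $E$ is a uniqueness set.
\end{cor}

\begin{proof}
Suppose that $E\subset S(f)$ with $f\neq0$. Since $E$ is not thin, $P$ divides the real and imaginary parts of every $Q_k$. So $P$ is a nodal polynomial. This contradicts Corollary \ref{contractible} in the first case and Theorem \ref{homogeneous} in the second.
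\end{proof}

For example, the surface $x_3=x_1^3-3x_1x_2^2$ in $\R^3$ is smooth and contractible, and it is the zero set of a harmonic polynomial. By (2), each of its non-empty open pieces is nevertheless a uniqueness set.

\end{document}
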